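# Second-Order Spin Model with Error Bounds for Quantum Annealing with Kerr Parametric Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of Kerr parametric oscillators can be simulated cheaply by projecting each oscillator onto two cat states, but the error of this spin-1/2 model has not been controlled. This paper derives a spin-1/2 Lindblad equation that is one order more accurate, with closed-form coefficients for pair couplings at every cat size. Let detunings, drives, couplings, loss and sweep rate be of order $\epsilon$ relative to the Kerr coefficient, and let $\gamma$ be the dephasing rate. We prove that the error over an anneal of duration $T\sim1/\epsilon$ is $O(\epsilon^2+\gamma T)$, whereas the projection errs at order $\epsilon$. No model that confines each oscillator to two states can improve this order. For local observables on pair-coupled lattices, almost the same bound holds independently of the number of oscillators.

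## I. Introduction

A Kerr parametric oscillator (KPO) stores a bit in the sign of a coherent amplitude. When the pumps of coupled KPOs are raised slowly, the network performs quantum annealing [1,2]. This has been demonstrated in superconducting circuits [3], and four-body couplings connect it to the Parity Architecture [2,4].

Simulating such a device takes tens of Fock states per KPO. Following earlier spin models [5], Stenzel *et al.* [6] reduced this number to two by projecting onto cat states of time-dependent amplitude $\alpha$. Their model compares well with Fock-space simulations of two and four KPOs. Its predictions depend on how $\alpha$ is estimated, however, and they leave the control of its error as an open problem.

Several related methods exist, but they do not settle this problem. Coherent-state ladders [7] gain accuracy by enlarging the local basis. Chen and Zhuang [8] predict annealing through individual avoided crossings semiclassically, with accuracy assessed numerically. Rigorous bounds for projected dynamics were given by Gong *et al.* [9] and recently sharpened by Zhao *et al.* [10]. Both concern the first-order projection and bounded perturbations. Higher-order effective generators are known for open systems [11–13], and Dubovitskii [14] obtained analytic second-order results for a single dissipatively stabilized cat qubit. Lemm and Möbus [15] proved a volume-independent adiabatic approximation for lattices with cat-code dissipation. In a KPO annealer, by contrast, no strong dissipation removes leakage, the perturbations are unbounded, and the cat basis moves, starting from zero amplitude.

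This paper keeps one spin-1/2 per KPO and includes virtual excitations out of the cat basis. The expansion is of the standard Schrieffer–Wolff type [11,12]. Our contributions are its explicit solution for driven, lossy KPO networks, upper bounds on its error, and a matching lower bound. All results are analytical, and no simulations are reported.

The model is derived in Sec. II. Section III bounds its error, compares it with Ref. [6], and shows that its order is optimal. Section IV discusses limitations, and the appendices complete the proofs.

## II. Method

### A. Hamiltonian and Small Parameter

We consider $N$ KPOs with Kerr coefficients $K_j<0$ and pumps $p_j(t)\ge0$. Set $\hbar=1$ and $x_j=\alpha_j^2=-p_j/K_j$. Up to a scalar, the Hamiltonian of Ref. [6] is $H=H_0+V$, with

$$H_0=\sum_j\frac{K_j}{2}L_j^\dagger L_j,\qquad L_j=a_j^2-x_j(t),\tag{1}$$

$$V=\sum_j\big[\Delta_j(t)\,n_j+\Omega_j(t)(a_j+a_j^\dagger)\big]+H_g .\tag{2}$$

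Here $H_g$ is a sum of pair terms $g(a_j^\dagger a_k+\text{h.c.})$ and four-body terms $g(a_j^\dagger a_k^\dagger a_la_m+\text{h.c.})$ on distinct sites, each with its own real constant $g$. The state obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_j\big(\kappa_j\mathcal D[a_j]+\gamma_j\mathcal D[n_j]\big)\rho,\tag{3}$$

where $\mathcal D[b]\rho=b\rho b^\dagger-\frac12\{b^\dagger b,\rho\}$. Our $\kappa_j$ is half that of Ref. [6]. The anneal starts in the vacuum, with $x_j=\dot x_j=\Omega_j=0$ at $t=0$.

We choose units with $|K_j|\ge1$. We assume that $|K_j|$, $x_j$ and the number of couplings per KPO are bounded, and that for some $\epsilon\le1$

$$g,\kappa_j=O(\epsilon),\qquad \partial_t^m\Delta_j,\ \partial_t^m\Omega_j,\ \partial_t^{m+1}x_j=O(\epsilon^{m+1})\quad(m=0,1,2).\tag{4}$$

The dephasing rates satisfy $\gamma_j\le\gamma\le\epsilon$. A typical anneal lasts $T\sim1/\epsilon$. Throughout, $C$, $c$ and the constants in $O(\cdot)$ may depend on these bounds, but not on $N$, $\epsilon$, $\gamma$ or $t$.

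### B. Fock Operators and Leakage

First take one KPO. We use the Bargmann representation, $a^\dagger=z$ and $a=\partial_z$. Write $c_+=\cosh$, $c_-=\sinh$, $\tau_+=\tanh x$ and $\tau_-=\coth x$. The cat states are

$$C_\pm(z)=c_\pm(\alpha z)/\sqrt{c_\pm(x)} .$$

They span $\ker L$ and are smooth in $x$, including at $x=0$.

Let $J$ map the $\sigma^x$ eigenstates $|\pm\rangle$ to $|C_\pm\rangle$, so that $J^\dagger$ is the projection of Ref. [6]. Set $Q=1-JJ^\dagger$ and $J'=\partial_xJ$. Normalization and parity give $J^\dagger J'=0$. Define the spin operator $A$ by $A|\pm\rangle=\sqrt{x\tau_\pm}\,|\mp\rangle$, so that $A^2=x$. Then

$$aJ=JA,\qquad nJ=JA^\dagger A+2xJ',\qquad a^\dagger J=JA^\dagger+2J'A.\tag{5}$$

The first identity is immediate. The second holds because $z\partial_z$ and $\alpha\partial_\alpha=2x\partial_x$ act identically on $c_\pm(\alpha z)$. The third follows on multiplying $nJ=a^\dagger JA$ by $A/x$, and extends to $x=0$ by continuity. Thus drive, coupling, detuning, loss and sweep all leak in the same direction $J'$.

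For the network, let $J$ be the tensor product of the single-KPO maps, with $Q=1-JJ^\dagger$, $J_j'=\partial_{x_j}J$ and $J'_{jk}=\partial_{x_j}\partial_{x_k}J$. By Eq. (5), the coherent and dissipative leakage amplitudes are

$$U:=QVJ-i\dot J=\sum_jJ_j'F_j+\sum_{j<k}J'_{jk}F_{jk},\qquad M:=\tfrac12\sum_j\kappa_jQn_jJ=\sum_j\kappa_jx_jJ_j'.\tag{6}$$

For pair couplings, $F_{jk}=0$ and

$$F_j=2x_j\Delta_j-i\dot x_j+2A_j\Big(\Omega_j+\sum_kg_{jk}A_k\Big).\tag{7}$$

Each monomial $g\,a_j^\dagger a_k^\dagger a_la_m$ in $H_g$ adds $2gA_jA_k^\dagger A_lA_m$ to $F_j$, the corresponding term to $F_k$, and $4gA_jA_kA_lA_m$ to $F_{jk}$.

### C. Spin Lindblad Equation

Since $LL^\dagger=L^\dagger L+4n+2\ge2$, the nonzero spectrum of $L^\dagger L$ lies in $[2,\infty)$ for every $x$. The reduced resolvent $R=H_0^{-1}Q$ therefore has norm at most 1. We cancel the leakage at first order by dressing the cat states:

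$$W=J+X,\qquad X=-R(U-iM).\tag{8}$$

Our model represents the oscillator state as $W\phi W^\dagger$. The spin density matrix $\phi$ starts in $|+\rangle^{\otimes N}$ and obeys

$$\dot\phi=\mathcal G\phi=-i[H_1+H_2,\phi]+\sum_j\big(\kappa_j\mathcal D[A_j+\delta A_j]+\gamma_j\mathcal D[A_j^\dagger A_j]\big)\phi,\tag{9}$$

$$H_1=J^\dagger VJ,\qquad H_2=-U^\dagger RU+M^\dagger RM,\qquad \delta A_j=J^\dagger a_jX.\tag{10}$$

Dropping $H_2$, $\delta A_j$ and $X$ gives the projected model of Ref. [6], with $\alpha_j^2=-p_j/K_j$.

Because $H_0$ conserves the set of excited KPOs, different terms of Eq. (6) do not mix under $R$. Hence

$$H_2=-\sum_j\frac{2}{K_j}\Big(F_j^\dagger\chi_jF_j-\kappa_j^2x_j^2\chi_j\Big)-\sum_{j<k}F_{jk}^\dagger\chi_{jk}F_{jk},\tag{11}$$

$$\delta A_j=-\frac{4}{K_j}A_j^\dagger\chi_j\,(F_j-i\kappa_jx_j).\tag{12}$$

The single-KPO susceptibility $\chi=J'^\dagger(L^\dagger L)^{-1}J'$ is diagonal in $|\pm\rangle$. The matrix $\chi_{jk}=J_{jk}'^\dagger RJ'_{jk}$ is needed only for four-body couplings. It has four diagonal entries, which require a two-KPO linear solve whatever the value of $N$.

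Equation (9) is completely positive and local, and it needs no optimization over $\alpha$.

### D. Computing $\chi$

We solve an inhomogeneous differential equation instead of summing over excited states, as in the Dalgarno–Lewis method [16]. Fix a parity and set $\bar n=x\tau_\pm=\alpha\,\partial_zC_\pm(\alpha)/C_\pm(\alpha)$. Let $\psi=(L^\dagger L)^{-1}(n-\bar n)C_\pm$, so that

$$(z^2-x)(\partial_z^2-x)\psi=(z\partial_z-\bar n)C_\pm .$$

By Eq. (5), $4x^2\chi_\pm=\langle C_\pm|(n-\bar n)\psi\rangle$. For any $f$ of the same parity, $\langle C_\pm|f\rangle=f(\alpha)/C_\pm(\alpha)$. Therefore

$$4x^2\chi_\pm=\frac{\alpha}{C_\pm(\alpha)^2}\big[C_\pm\partial_z\psi-\psi\,\partial_zC_\pm\big]_{z=\alpha}.$$

The Wronskian in brackets vanishes at $z=0$ by parity, and its derivative is $C_\pm(\partial_z^2-x)\psi$. Integrating it with $z=\alpha u$ gives $\chi_\pm=I_\pm/[4x\,c_\pm(x)^2]$, where

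$$I_\pm=\int_0^1\frac{\tau_\pm(\cosh2xu\pm1)-u\sinh 2xu}{2(1-u^2)}\,du=\int_{-1}^1\frac{\tau_\pm(\cosh2xu\pm1)-\sinh 2xu}{4(1-u)}\,du .$$

The second form uses the evenness of the first numerator and $\int_{-1}^1\sinh 2xu\,du=0$.

With $y=2x(1-u)$, the last numerator equals $\pm[\sinh y-\tau_\pm(\cosh y-1)]$. Thus

$$\chi_\pm(x)=\pm\,\frac{\operatorname{Shi}(4x)-\tau_\pm\operatorname{Cinh}(4x)}{16\,x\,c_\pm(x)^2},\tag{13}$$

where $\operatorname{Shi}(y)=\int_0^y\frac{\sinh v}{v}dv$ and $\operatorname{Cinh}(y)=\int_0^y\frac{\cosh v-1}{v}dv$.

At $x=0$, Eq. (13) gives $\chi_+=1/4$ and $\chi_-=1/36$. This agrees with the direct calculation from $J'|+\rangle=|2\rangle/\sqrt2$ and $J'|-\rangle=|3\rangle/\sqrt6$.

For large $x$, $\chi_\pm\simeq1/(16x^2)$ and $A\simeq\alpha\sigma^z$. For pair couplings and up to a scalar,

$$H_2\simeq-\sum_j\frac{1}{2K_jx_j}\Big(\Delta_j\alpha_j\sigma_j^z+\Omega_j+\sum_kg_{jk}\alpha_k\sigma_k^z\Big)^2 .$$

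This is the energy shift from configuration-dependent amplitudes, an effect studied in Ref. [17]. It couples next-nearest neighbors, which the projection does not do for any $\alpha_j(t)$. Equation (11) also gives the transverse terms, including those generated by $\dot x_j$.

## III. Analytical Results

### A. Error of the Full State

**Theorem 1.** *Under the assumptions of Sec. II A, for all $t\ge0$,*

$$\|\rho(t)-W\phi(t)W^\dagger\|_1\le C\big[N^2\epsilon^2+(N^3\epsilon^3+N\gamma)\,t\big].\tag{14}$$

*Proof.* We construct an approximate solution of Eq. (3) and integrate its residual, as is done for Fock truncations in Ref. [18].

Set $B=V-\frac i2\sum_j\kappa_jn_j$ and $G=J^\dagger BJ$. Split $\mathcal L=\mathcal L_0+\mathcal L_1+\mathcal L_\gamma$, where $\mathcal L_0=-i[H_0,\cdot\,]$, $\mathcal L_\gamma$ is the dephasing, and

$$\mathcal L_1\rho=-i(B\rho-\rho B^\dagger)+\sum_j\kappa_ja_j\rho a_j^\dagger .$$

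Likewise split $\mathcal G=\mathcal G_1+\mathcal G_2+\mathcal G_3+\mathcal G_\gamma$, with

$$\mathcal G_1\phi=-i(G\phi-\phi G^\dagger)+\sum_j\kappa_jA_j\phi A_j^\dagger,$$

$$\mathcal G_2\phi=\Big(-iG_2\phi+\sum_j\kappa_j\,\delta A_j\phi A_j^\dagger\Big)+\text{h.c.},\qquad \mathcal G_3=\sum_j\kappa_j\mathcal D[\delta A_j].$$

Here $G_2=H_2-\frac i2\sum_j\kappa_j(A_j^\dagger\delta A_j+\text{h.c.})$. Since $A_j^\dagger\delta A_j=J^\dagger n_jX$, we have

$$G_2=H_2-i(M^\dagger X+X^\dagger M)=H_2+i(M^\dagger RU+U^\dagger RM)=(U+iM)^\dagger X.\tag{15}$$

Define

$$E(\phi)=-i(BX-XG-i\dot X)\phi+\sum_j\kappa_j(a_jX-XA_j)\phi A_j^\dagger,\qquad Z(\phi)=-iRE(\phi).$$

Our trial state is $\mathcal K\phi$, where $\mathcal K=\mathcal K_0+\mathcal K_1+\mathcal K_2$ and

$$\mathcal K_0\phi=J\phi J^\dagger,\qquad\mathcal K_1\phi=X\phi J^\dagger+\text{h.c.},\qquad\mathcal K_2\phi=X\phi X^\dagger+\big[Z(\phi)J^\dagger+\text{h.c.}\big].$$

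Clearly $\mathcal L_0\mathcal K_0=0$.

*First order.* Equations (6) and (8) give

$$BJ-i\dot J=JG-H_0X.\tag{16}$$

Together with $a_jJ=JA_j$, this yields $\mathcal L_0\mathcal K_1+\mathcal L_1\mathcal K_0-\dot{\mathcal K}_0=\mathcal K_0\mathcal G_1$.

*Second order.* Direct substitution gives

$$(\mathcal L_1\mathcal K_1-\dot{\mathcal K}_1)\phi=\Big[-i(BX-i\dot X)\phi J^\dagger+iX\phi(BJ-i\dot J)^\dagger+\sum_j\kappa_ja_jX\phi A_j^\dagger J^\dagger\Big]+\text{h.c.}$$

Inserting Eq. (16) and subtracting $\mathcal K_1\mathcal G_1\phi$ turns this into

$$\big[E(\phi)J^\dagger+\text{h.c.}\big]-\mathcal L_0(X\phi X^\dagger).$$

Adding $\mathcal L_0\mathcal K_2\phi=\mathcal L_0(X\phi X^\dagger)-[QE(\phi)J^\dagger+\text{h.c.}]$ leaves $\mathcal K_0[J^\dagger E(\phi)+\text{h.c.}]$.

Now $J^\dagger X=0$ implies $J^\dagger\dot X=-\dot J^\dagger X$. Hence, by Eq. (15),

$$J^\dagger(BX-XG-i\dot X)=(B^\dagger J-i\dot J)^\dagger X=(U+iM)^\dagger X=G_2 .$$

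It follows that $J^\dagger E(\phi)+\text{h.c.}=\mathcal G_2\phi$, so that

$$\mathcal L_0\mathcal K_2+\mathcal L_1\mathcal K_1-\dot{\mathcal K}_1=\mathcal K_1\mathcal G_1+\mathcal K_0\mathcal G_2 .$$

*Residual.* After these cancellations, $r=(\mathcal L-\frac{d}{dt})(\mathcal K\phi)$ equals

$$r=\big[\mathcal L_1\mathcal K_2-\dot{\mathcal K}_2-\mathcal K_2\mathcal G_1-(\mathcal K_1+\mathcal K_2)\mathcal G_2-\mathcal K\mathcal G_3+\mathcal L_\gamma\mathcal K-\mathcal K\mathcal G_\gamma\big]\phi.\tag{17}$$

At $t=0$ we have $x_j=\dot x_j=0$ and $A_j|+\rangle=0$. Thus $X|+\rangle^{\otimes N}=0$, and $W\phi W^\dagger$ is the vacuum. The exact evolution contracts the trace norm, so Duhamel's formula gives

$$\|\rho-W\phi W^\dagger\|_1\le2\|Z(\phi)\|_1\big|_{0}+2\|Z(\phi)\|_1\big|_{t}+\int_0^t\|r\|_1\,ds.\tag{18}$$

Appendix A shows that $\|X\|\le CN\epsilon$. For $N\epsilon\le1$ it also shows that $\|Z(\phi)\|_1\le CN^2\epsilon^2$ and $\|r\|_1\le C(N^3\epsilon^3+N\gamma)$, which proves Eq. (14). For $N\epsilon>1$, the left side of Eq. (14) is at most $1+\|W\|^2\le CN^2\epsilon^2$. ∎

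Inequality (18) has no unspecified constants and does not require $\epsilon$ to be small. Its right side can be bounded from the spin solution and operators on a few KPOs at a time.

The proof uses only the general forms (8) and (10). It therefore also covers other reference amplitudes $x_j(t)$, provided that they obey Sec. II A and that the mismatch $\eta_j=(p_j+K_jx_j)/2$ meets the conditions imposed on $\Omega_j$. One adds $\eta_j(L_j+L_j^\dagger)$ to $V$ and recomputes $U$. The choice of $\alpha$ then matters only within the error bound.

### B. Large Networks

The error of the full state grows with $N$, but that of local quantities does not. To a bounded oscillator observable $\hat O$ we assign the spin observable

$$\hat O_S=J^\dagger\hat OJ+J^\dagger\hat OX+X^\dagger\hat OJ .$$

Only terms of $X$ that excite KPOs in the support of $\hat O$ contribute. So $\hat O_S$ acts on that support and its neighbors.

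**Theorem 2.** *Suppose in addition that all couplings are pair couplings, on a graph whose balls of radius $d\ge1$ contain $O(d^D)$ sites. Let $\hat O$ be supported in a ball of fixed radius, with $\|\hat O\|\le1$. For all $s_0,\delta>0$ there is a constant $C$, independent of $N$, such that for $t\le s_0/\epsilon$*

$$\big|\operatorname{tr}\hat O\rho(t)-\operatorname{tr}\hat O_S\phi(t)\big|\le C\epsilon^{-\delta}(\epsilon^2+\gamma t).\tag{19}$$

The proof is given in Appendix B.

### C. Comparison with the Projected Model

Let $\phi_1$ solve Eq. (9) without $H_2$ and $\delta A_j$. Duhamel's formula gives $\|\phi-\phi_1\|_1\le CN\epsilon^2t$. At fixed $N$, Theorem 1 therefore also bounds the error of the projected model:

$$\|\rho-J\phi_1J^\dagger\|_1=O(\epsilon+\epsilon^2t+\gamma t).$$

The following pulse sequence shows that an error of order $\epsilon^2t$ does occur in outcome probabilities, however $\alpha(t)$ is chosen.

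Take one KPO with $\kappa=\gamma=0$. Ramp it to some $x>0$ in a time of order $1/\epsilon$, with $\Omega=0$ and any admissible detuning that ends at zero. By parity, the spin remains $|+\rangle$ in both models.

Then hold $x$ fixed and switch on a drive. Up to a scalar, Eqs. (11) and (13) give

$$H_1+H_2=\beta\,\Omega\,\sigma^z+\mu\,\Omega^2\sigma^x,$$

$$\beta=\sqrt{x\tau_+}+\sqrt{x\tau_-},\qquad\mu=\frac{4x}{K}(\tau_-\chi_+-\tau_+\chi_-)=\frac{\operatorname{Shi}(4x)-\coth(2x)\operatorname{Cinh}(4x)}{K\sinh2x}.\tag{20}$$

The numerator of $\mu$ equals $\int_0^{4x}\frac{\sinh y}{y}[1-\tanh(y/2)\coth2x]\,dy$, which is positive. Hence $\mu\ne0$ for every $x$.

Measure time from the end of the ramp and let $\Omega=\epsilon\,\omega(\epsilon t)$. Here $\omega$ is smooth, has period 1, and vanishes near the integers. Choose it so that $\theta(s)=2\beta\int_0^s\omega$ rises monotonically from $0$ to $\pi$ on $[0,\frac12]$, with $\theta(\frac12-s)=\pi-\theta(s)$ there and $\theta(1-s)=\theta(s)$. Then

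$$\int_0^1\omega^2\cos\theta\,ds=0,\qquad w:=\int_0^1\omega^2\sin\theta\,ds>0 .$$

In the frame rotating with $\beta\Omega\sigma^z$, the operator $\sigma^x$ becomes $\sigma^x\cos\theta-\sigma^y\sin\theta$. One period therefore applies $e^{i\epsilon\mu w\sigma^y}+O(\epsilon^2)$. By Theorem 1, after $m\ge1$ periods the exact oscillator has

$$\operatorname{tr}\big(J\sigma^zJ^\dagger\rho\big)=\sin(2m\epsilon\mu w)+O(m\epsilon^2).\tag{21}$$

During the drive, the projected Hamiltonian is a multiple of $\sigma^z$ plus a scalar for every $\alpha(t)$. It thus predicts $\langle\sigma^z\rangle=0$, and for $m=1$ its error is of order $\epsilon$.

For $m\approx\pi/(4\epsilon|\mu|w)$, the oscillator ends in one definite logical state with probability $1-O(\epsilon)$. Equation (9) predicts this correctly, while the projection assigns that state probability $1/2$.

### D. Limit for Two-State Models

Photon loss excites a driven oscillator even at zero temperature, which is known as quantum heating [19,20]. Dephasing also causes excitations. These are real rather than virtual, and no choice of basis removes them.

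Consider one KPO with $K=-1$, $\Delta=\Omega=0$, $\kappa=\epsilon$ and dephasing rate $\gamma$. Let $x=\xi(\epsilon t)$ for a fixed smooth function $\xi\ge0$, with $\xi(0)=\xi'(0)=0$ and $\xi$ equal to a positive constant on $[1,2]$. Set $T=2/\epsilon$ and $\zeta=\epsilon^2+\gamma/\epsilon$.

**Theorem 3.** *For sufficiently small $\zeta$, every operator $\rho'$ of rank at most two satisfies*

$$\|\rho(T)-\rho'\|_1\ge c\,\zeta .\tag{22}$$

The proof is given in Appendix C. Theorem 1 gives error $O(\zeta)$ for the same anneal. Its order in $\epsilon$ and $\gamma$ is therefore optimal among all models that place each KPO in a two-dimensional subspace. This includes subspaces chosen with knowledge of the exact solution.

## IV. Conclusion and Outlook

We have derived a spin-1/2 Lindblad equation for KPO annealing whose new ingredient, for pair couplings, is the single pair of functions in Eq. (13). It has the same dimension as the model of Ref. [6]. It lowers the error over an anneal from order $\epsilon$ to $O(\epsilon^2+\gamma T)$, which is the best order available to a two-state description of the oscillator state. For local observables on pair-coupled lattices, the guarantee is independent of system size.

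The results have three limitations.

First, the theorems are asymptotic, and their constants depend on the largest cat size. The experiment of Ref. [3] has $|\Delta(0)/K|\approx1.6$ and $|g/K|\approx0.55$, and its schedules have corners. We therefore make no accuracy claim for those parameters. Evaluating Eq. (18) for rounded schedules would be a natural numerical test.

Second, Theorem 2 does not cover four-body couplings, because the moment estimate in Appendix B does not close for them.

Third, dephasing-induced leakage is bounded but not modeled. Theorem 3 shows that describing it at the level of the full state requires more than two states per KPO. It does not exclude better spin-only predictions of selected observables.

## Appendix A: Size of the Residual

The Kerr terms, couplings and dephasing conserve the total photon number. Loss lowers it, and the remaining terms are at most quadratic. All moments of the total photon number therefore grow at most exponentially. As usual, this makes the evolution (3) a completely positive, trace-preserving limit of its Fock truncations, and it justifies the manipulations with polynomials in $a_j$ and $a_j^\dagger$.

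Call an operator from spin space to Fock space a *block* if it has the form $Y_I\otimes J_{I^c}$ with the following properties:

- $I$ is a set of boundedly many sites.
- $Y_I$ is a smooth function of the $x_j$ with $j\in I$.
- With $\nu=1+\sum_{j\in I}n_j$, the operator $\nu^mY_I$ and its $x$-derivatives are bounded uniformly in the parameters, for every $m$.

The operators $J$, $J'_j$ and $J'_{jk}$ are blocks. A block remains a block when it is multiplied from the left by a local monomial, multiplied from the right by a local spin operator, or differentiated with respect to one $x_j$.

It also remains a block under $R$. Since $L_jJ=0$, we have

$$R(Y_I\otimes J_{I^c})=(R_IY_I)\otimes J_{I^c},\qquad R_I=h_I^{-1}Q_I,\qquad h_I=H_{0,I}-J_IJ_I^\dagger\le-1 .$$

The operator $h_I$ equals $\sum_{j\in I}K_jn_j^2/2$ plus terms of degree at most two and a finite-rank term. Hence

$$\|\nu^{m+2}\psi\|\le C_m\big(\|\nu^mh_I\psi\|+\|\nu^{m+1}\psi\|\big).\tag{A1}$$

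By interpolation, the last term can be absorbed on the left at the cost of $C_m\|\psi\|\le C_m\|h_I\psi\|$. So $h_I^{-1}$ is bounded in every weighted norm. The resolvent identity gives the same for its $x$-derivatives.

By Eqs. (4) and (6)–(8), $X$ is a sum of $O(N)$ blocks with coefficients $O(\epsilon)$. Every term of $Z(\phi)J^\dagger$ and of $r$ is a scalar times $Y\phi\tilde Y^\dagger$, where $Y$ and $\tilde Y$ are blocks. Its trace norm is at most a constant times the modulus of that scalar.

It remains to count terms. Each of $\mathcal L_1$, $\mathcal G_1$ and $\partial_t$ multiplies the number of terms by $O(N)$ and the coefficients by $O(\epsilon)$. At most two time derivatives of $X$ occur, and these are covered by Eq. (4). The maps $\mathcal G_2$ and $\mathcal G_3$ have $O(N)$ local terms of sizes $O(\epsilon^2)$ and $O(\epsilon^3)$. The dephasing maps have $O(N)$ terms of size $O(\gamma)$.

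The coefficients of $\mathcal K_1$ therefore sum to $O(N\epsilon)$, and those of $Z$ and $\mathcal K_2$ to $O(N^2\epsilon^2)$. For $N\epsilon\le1$, Eq. (17) then gives $\|r\|_1\le C(N^3\epsilon^3+N\gamma)$.

## Appendix B: Proof of Theorem 2

We combine local moment bounds with a Fock truncation, following the strategy used for Bose–Hubbard models [21].

*Moments.* Let $b_j=1+L_j^\dagger L_j$, which commutes with $H_0$. The polynomial $b_j^m$ equals $n_j^{2m}$ plus terms of lower degree, and $b_j^m\ge1$. Hence $(1+n_j)^{2m}\le C_mb_j^m$.

Neither the commutator with the quadratic $V$, nor the adjoint dissipators, nor $\partial_t$ raises the degree of a polynomial. So $\frac{d}{dt}\langle b_j^m\rangle$ is the expectation of a polynomial of degree at most $4m$ in site $j$ and its neighbors, with coefficients $O(\epsilon)$. By the Cauchy–Schwarz inequality,

$$\frac d{dt}\langle b_j^m\rangle\le C_m\epsilon\max_k\langle b_k^m\rangle .$$

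Grönwall's inequality bounds every local photon-number moment for $t\le s_0/\epsilon$, uniformly in $N$. The same bounds hold for any isolated subnetwork.

Let $v_e$ be the coupling on the edge $e=\{j,k\}$, and let $\bar v_e$ be its compression to $n_j,n_k\le n_*$. Then $\|\bar v_e\|\le C\epsilon n_*$. The difference $v_e-\bar v_e$ annihilates states with $n_j,n_k<n_*$, so for every $m$

$$\big\langle(v_e-\bar v_e)^2\big\rangle^{1/2}\le C\epsilon\,n_*^{-m}\big\langle(1+n_j+n_k)^{2m+2}\big\rangle^{1/2}\le C_m\epsilon\,n_*^{-m}.\tag{B1}$$

*Light cone.* Let $\Lambda$ be the set of sites within distance $d$ of the support of $\hat O$. Let $\bar O(s)$ be $\hat O$ evolved in the Heisenberg picture from $t$ back to $s$, using the exact on-site terms and the couplings $\bar v_e$ with $e\subset\Lambda$. It is supported in $\Lambda$, and $\|\bar O(s)\|\le1$.

Define $q_e(s)$ as the supremum of $\|[y,\bar O(s)]\|$ over operators $y$ on $e$ with $\|y\|\le1$. Then $q_e\le2$.

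Suppose $e$ is disjoint from the support of $\hat O$. If the couplings touching $e$ are removed, the evolved observable acts trivially on $e$, because the on-site evolutions are unital. Duhamel's formula thus gives

$$q_e(s)\le2\sum_{e'\cap e\neq\emptyset}\|\bar v_{e'}\|\int_s^tq_{e'}(u)\,du .$$

For an edge leaving $\Lambda$, this can be iterated $d$ times, which yields $q_e\le2(Cs_0n_*)^d/d!$. Choosing $d=C'n_*$ with a large integer $C'$ makes this at most $2e^{-d}$.

*Restriction to $\Lambda$.* The derivative of $\operatorname{tr}\rho(s)\bar O(s)$ contains two kinds of terms. Those with $[v_e-\bar v_e,\bar O]$, for edges meeting $\Lambda$, are bounded by Eq. (B1). Those with $[\bar v_e,\bar O]$, for edges leaving $\Lambda$, are bounded through $q_e$. Therefore

$$\big|\operatorname{tr}\hat O\rho(t)-\langle0|\bar O(0)|0\rangle\big|\le C_m|\Lambda|\big(n_*^{-m}+n_*e^{-d}\big).\tag{B2}$$

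The same bound holds for the exact state $\rho_\Lambda$ of the isolated network $\Lambda$. Hence $\operatorname{tr}\hat O\rho$ and $\operatorname{tr}\hat O\rho_\Lambda$ differ by at most twice this amount.

For the spin model we use the quasilocality theorem of Ref. [22]. It concerns a time-dependent sum of Lindblad generators with bounded range, bounded overlap and norm $O(\epsilon)$, on a graph of polynomial growth. It states that dropping all terms farther than $d$ from a local observable changes that observable's evolution by at most $\mathrm{poly}(d)\,e^{C\epsilon t-cd}$ in norm.

The spin generators of the full network and of $\Lambda$ agree except near and beyond the boundary of $\Lambda$. So $\operatorname{tr}\hat O_S\phi$ and $\operatorname{tr}\hat O_S\phi_\Lambda$ differ by $O(e^{-cd})$.

*Conclusion.* Apply Theorem 1 to $\Lambda$ and use $\|X_\Lambda\|^2\le C|\Lambda|^2\epsilon^2$. This gives

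$$\big|\operatorname{tr}\hat O\rho_\Lambda-\operatorname{tr}\hat O_S\phi_\Lambda\big|\le C|\Lambda|^3(\epsilon^2+\gamma t).$$

Take $n_*=\lceil\epsilon^{-\delta/(3D)}\rceil$, so that $|\Lambda|^3\le C\epsilon^{-\delta}$. For large enough $m$, the other errors are $O(\epsilon^2)$. This proves Eq. (19). ∎

## Appendix C: Proof of Theorem 3

We work on the interval $[1/\epsilon,2/\epsilon]$. There $x$ is constant, $X=i\epsilon xRJ'$, and Theorem 1 gives $\rho=W\phi W^\dagger+O(\zeta)$.

*Population of the dressed basis.* The projected solution $\phi_1$ is diagonal in $|\pm\rangle$, with transition rates $\epsilon x\tau_\pm$. Both of its populations are therefore bounded below on this interval, independently of $\epsilon$. Since $\phi=\phi_1+O(\epsilon)$, we have $\phi\ge c$.

Let $\Pi$ project onto the range of $W$, and note that $W^\dagger W=1+O(\epsilon^2)$. Then $\Pi\rho\Pi\ge c\Pi$ and $\|(1-\Pi)\rho\|=O(\zeta)$. Since $\rho\ge0$, every vector $v$ satisfies

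$$\langle v|\rho|v\rangle\ge c\|\Pi v\|^2-C\zeta\|\Pi v\|\,\|v\|\ge c\|W^\dagger v\|^2-C\zeta^2\|v\|^2.\tag{C1}$$

*A dressed excited state.* Let $k$ be a normalized eigenvector of $H_0$ with definite parity and eigenvalue $\lambda\ne0$. Within a parity sector, $H_0$ is tridiagonal with nonzero off-diagonal entries, so $\lambda$ is simple there. First-order perturbation theory gives a vector $\ell=k+\epsilon k_1$ with

$$(H_0+B)^\dagger\ell=\lambda'\ell+O(\epsilon^2),\qquad\lambda'=\lambda+\tfrac{i\epsilon}{2}\langle k|n|k\rangle .$$

Both $k$ and $k_1$ have finite photon-number moments, by Eq. (A1).

Equation (16) gives $(H_0+B)W=WG+O(\epsilon^2)$, with $G=O(\epsilon)$. Multiplying by $\ell^\dagger$ shows that $\ell^\dagger W=O(\epsilon^2)$, and hence $\|\rho\ell\|=O(\zeta)$. By Eq. (3), the population $q=\langle\ell|\rho|\ell\rangle\ge0$ obeys

$$\dot q\ge-C\epsilon q-C(\epsilon^2+\gamma)\zeta+\epsilon\langle a^\dagger\ell|\rho|a^\dagger\ell\rangle+\gamma\langle n\ell|\rho|n\ell\rangle.\tag{C2}$$

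The second term is $o(\epsilon\zeta)$ as $\zeta\to0$. The last two terms are nonnegative. We show that, for a suitable $k$, one of them is at least $c\epsilon\zeta$.

*Case $\gamma\ge\epsilon^3$.* Here $\gamma\ge\epsilon\zeta/2$. By Eq. (5), $\ell^\dagger nW=2x\,k^\dagger J'+O(\epsilon)$. The excited eigenvectors span the range of $Q$, so we can choose $k$ with $k^\dagger J'\ne0$. Equation (C1) then bounds the dephasing term below by $c\gamma\ge c\epsilon\zeta/2$.

*Case $\gamma<\epsilon^3$.* Here $\zeta<2\epsilon^2$. From $aW=WA+aX-XA$ we obtain

$$\ell^\dagger aW=i\epsilon x\,k^\dagger\Xi+O(\epsilon^2),\qquad\Xi=Q(aRJ'-RJ'A).$$

We claim that $\Xi\ne0$. Otherwise $u=RJ'$ would satisfy $au=uA+JS$ for some $2\times2$ matrix $S$. Then $Lu=J(SA+AS)$, and so

$$J'=H_0u=\tfrac K2L^\dagger J(SA+AS).$$

By parity, $J'|+\rangle$ would be a multiple of $(z^2-x)\cosh\alpha z$. But it is a nonzero multiple of $z\sinh\alpha z-\alpha\tau_+\cosh\alpha z$, which is a contradiction.

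We can thus choose $k$ with $k^\dagger\Xi\ne0$. Equation (C1) then bounds the loss term below by $c\epsilon^3\ge c\epsilon\zeta/2$.

*Conclusion.* In both cases $\dot q\ge-C\epsilon q+c\epsilon\zeta$ for a time $1/\epsilon$. Hence $q(T)\ge c\zeta$.

Let $v=v_0+\beta'\ell$, with $v_0$ in the range of $W$ and $\beta'\in\mathbb C$. For small $\zeta$,

$$\langle v|\rho(T)|v\rangle\ge c\|v_0\|^2-C\zeta|\beta'|\,\|v_0\|+c\zeta|\beta'|^2\ge c\zeta\|v\|^2 .$$

These vectors form a three-dimensional space. Any operator $\rho'$ of rank at most two annihilates some unit vector $v$ in it. Therefore $\|\rho(T)-\rho'\|_1\ge\langle v|\rho(T)|v\rangle\ge c\zeta$. ∎
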